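\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\DeclareMathOperator{\pos}{pos}
\newcommand{\twodots}{\mathinner{\ldotp\ldotp}}
\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Pattern matching in Lempel-Ziv compressed strings:
two passes and a stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Lempel-Ziv pattern matching with two passes and a stack}
\institute{}
\maketitle

\begin{abstract}
Suppose that a text of length $N$ is stored as a Lempel-Ziv parse with $n$
phrases, possibly self-referential, and that we want to know whether it
contains an explicitly given pattern of length $m$. Gawrychowski showed that
this can be decided deterministically in $\Oh(n\log\frac{N}{n}+m)$ time and
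space. We give a short proof of this theorem. The only tools we import are
AVL trees and a suffix array with longest common prefix queries. The
algorithm selects $\Oh(n)$ candidate positions by ordinary binary search and
then verifies them. Both passes rely on a single procedure, which walks
through a grammar for the text with a stack and remembers the nonterminals
that it has seen to match a fragment of the pattern.
\end{abstract}

\section{Introduction}

A repetitive text can be exponentially longer than its Lempel-Ziv (LZ77, or
just LZ) parse, so unpacking it in order to search it may be out of the
question. This motivates the compressed pattern matching problem. The input
is a parse with $n$ phrases describing a text $t$ of length $N$, together
with an uncompressed pattern $s$ of length $m$, and the task is to decide
whether $s$ occurs in $t$. Amir, Benson, and Farach~\cite{Amir} studied the
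question for the weaker Lempel-Ziv-Welch scheme, where linear time is now
known to suffice~\cite{LZW}. For LZ itself, Farach and Thorup~\cite{Farach}
obtained a randomized $\Oh(n\log^2\frac{N}{n}+m)$ time algorithm, and
Gawrychowski~\cite{Gaw} a deterministic $\Oh(n\log\frac{N}{n}+m)$ time
algorithm. The latter bound is the subject of this paper.

We are aware of two proofs of it. Both convert the parse into a grammar and
then work bottom-up, trying to locate every nonterminal in the pattern. This
requires deciding whether a concatenation of two fragments of $s$ occurs in
$s$, in constant amortized time per nonterminal. The original
proof~\cite{Gaw} gets there with the weight-balanced grammars of Charikar
\emph{et al.}~\cite{Charikar}, covers by fragments whose lengths are powers
of two, level ancestors in a modified suffix tree, and batched two-way binary
searches. The second proof follows from the $\Oh(g+m)$ time algorithm of
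Ganardi and Gawrychowski~\cite{GG} for arbitrary grammars of size $g$. It uses
the balancing theorem of~\cite{GJL} and new offline structures for weighted
ancestors and substring concatenation. Both proofs also need a case analysis
of periods to find $s$ in a concatenation of a few of its own fragments.

Our proof needs none of these components, because it never searches for a
nonterminal in the pattern. It only tests particular alignments of the
pattern with the text. When a whole nonterminal happens to match, its
position in the pattern is recorded for later use. This lazy labelling, with
its amortized analysis (Lemma~\ref{lemma:queries}), is the step that we
believe to be new.

The other ideas have clear precedents. Representing nonterminals by fragments
of the pattern is common to~\cite{Kida,Gaw,GG}. Skipping the part of the text
matched by an earlier comparison, with the help of longest common prefixes
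inside the preprocessed string, goes back to Landau and Vishkin~\cite{LV} and
Manber and Myers~\cite{MM}. Looking only near the ends of phrases is
standard~\cite{Farach,KU}. Reversing the input to move a break in periodicity
to the convenient side was used by Fischer \emph{et al.}~\cite{FGGK}. Finally,
our grammar is Rytter's~\cite{Rytter}, with self-references handled by
squaring as in~\cite{Gaw,KK} and the text cut into at most $n$ blocks as
in~\cite{Gaw}. We prove this variant in full.

\section{Overview of the algorithm}

Let $\tau$ be roughly $N/n$, so that we may spend $\Oh(\log\tau)$ time per
phrase. We access the text only through \emph{queries}, each of which
compares a suffix of the text with a suffix of the pattern.

If the pattern occurs at all, then it has an occurrence containing the last
letter of some phrase. The possible starting positions of such occurrences
can be covered by $\Oh(n)$ disjoint windows, each of length about
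$\min(\tau,m/4)$. An occurrence starting in a window places one of the
$\Oh(\tau)$ longest suffixes of the pattern at the right end of the window.
Binary search among these suffixes reduces the window to one candidate, using
$\Oh(\log\tau)$ queries at a single text position
(Section~\ref{section:toolbox}). A second pass checks each candidate with one
more query.

Each pass thus asks $\Oh(n\log\tau)$ queries at only $\Oh(n)$ distinct text
positions, which are visited from left to right. We represent the text by a
grammar of size $\Oh(n\log\tau)$ and height $\Oh(\log\tau)$
(Section~\ref{section:constructing}). We then show that such a sequence of
queries costs $\Oh(1)$ per query, $\Oh(1)$ per nonterminal, and
$\Oh(\log\tau)$ per distinct position (Section~\ref{section:processing}).

\section{Preliminaries}

As in~\cite{Gaw}, we use a RAM with words of $\Omega(\log N)$ bits and
constant time addition, subtraction, comparison and integer division. The
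alphabet is $\Sigma=\{1,\ldots,(n+m)^c\}$ for a constant $c$. We may assume
that $1\leq m\leq N$. In time bounds, $\log\frac{N}{n}$ stands for
$\max(1,\log_2\frac{N}{n})$. We put
\[
  \tau=\max(2,\lceil N/n\rceil),
\]
so that $\log\tau=\Theta(\log\frac{N}{n})$ and $\lceil N/\tau\rceil\leq n$.

Positions are numbered from $0$. We write $w[i\twodots j)$ for
$w[i]\cdots w[j-1]$, and $w[i\twodots]$ for the suffix starting at $i$. A
positive integer $p$ is a \emph{period} of $w$ if $w[i]=w[i+p]$ whenever both
letters exist. For $d<d'\leq|w|$, the string $w[d'\twodots]$ is a prefix of
$w[d\twodots]$ exactly when $d'-d$ is a period of $w[d\twodots]$.

An \emph{LZ parse} splits $t$ into $n$ phrases. Each phrase consists of a
possibly empty \emph{copied part} $t[x\twodots x+\ell)$ followed by one
\emph{explicit letter}. The parse specifies $\ell$, the explicit letter and,
if $\ell>0$, a source position $x-\delta$ with $0<\delta\leq x$ such that
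$t[i]=t[i-\delta]$ for all $x\leq i<x+\ell$. We allow self-references, that
is, $\delta<\ell$.

To \emph{compare} two strings means to determine whether either is a prefix
of the other and, if not, which is smaller at the first mismatch. Our first
tool is the suffix array with its usual companions.

\begin{lemma}[\cite{KSB,Kasai,Bender}]\label{lemma:lcp}
In deterministic $\Oh(n+m)$ time one can sort the suffixes of $s$ and build a
structure that returns the length of the longest common prefix of any two of
them in constant time.
\end{lemma}

The term $n$ only pays for radix sorting the letters of $s$. With this
structure we can compare, in constant time, any two strings each of which is
a fragment of $s$ or a single letter. In particular, we can test in constant
time whether a given number is a period of a given fragment of $s$.

A \emph{grammar} is an acyclic set of productions $X\rightarrow a$ or
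$X\rightarrow YZ$, one for each nonterminal $X$. We identify $X$ with the
string it derives, and store its length $|X|$ and its \emph{height}, which is
the height of its derivation tree. In an \emph{AVL grammar}, the heights of
$Y$ and $Z$ differ by at most one in every production $X\rightarrow YZ$. Our
second tool is joining and splitting AVL trees, with the modified nodes copied
rather than overwritten.

\begin{lemma}[\cite{Rytter}, see also {\cite[Section 3]{KL}}]\label{lemma:avl}
Let $X,Y$ be nonterminals of an AVL grammar, of length at most $L$, where
$L\geq 2$. Their heights are $\Oh(\log L)$. In $\Oh(\log L)$ time one can
obtain a nonterminal deriving $XY$, or one deriving a given nonempty fragment
of $X$. This adds $\Oh(\log L)$ nonterminals, changes no existing production,
and preserves the AVL property.
\end{lemma}

Finally, let $\$=0$ be a letter outside $\Sigma$. A \emph{query} $(y,j)$, with
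$0\leq y<N$ and $0\leq j<m$, asks to compare $t[y\twodots]\$$ with
$s[j\twodots]$. We call $y$ the \emph{position} of the query. The answer is
either that $s[j\twodots]$ occurs in $t$ at $y$, or that the two strings have
a mismatch, together with its direction.

\section{Suffixes toolbox}\label{section:toolbox}

In this section we show how a few queries reduce a range of starting
positions to a single one. Let
\[
  h=\min(\tau,\lfloor m/4\rfloor).
\]
We will search among the suffixes $s[d\twodots]$ with $0\leq d\leq h$. Some of
them may be prefixes of others, and the following condition keeps this under
control.

\begin{definition}
The pattern $s$ is regular if every period of $s[h\twodots]$ not exceeding $h$
is also a period of $s$.
\end{definition}

By Lemma~\ref{lemma:lcp}, regularity can be tested in $\Oh(m)$ time.

\begin{lemma}\label{lemma:reversal}
Either $s$ or its reversal is regular.
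\end{lemma}

\begin{proof}
Suppose that the reversal is not regular. Then $s[0\twodots m-h)$ has a period
$p'\leq h$. Let $p\leq h$ be a period of $s[h\twodots]$. To see that $p$ is a
period of $s$, it suffices to check that $s[i]=s[i+p]$ for $i<h$. Choose
$i'\equiv i\pmod{p'}$ with $h\leq i'<2h$. Since $i'+p<3h\leq m-h$, applying
the periods $p'$, $p$ and $p'$ in turn gives
$s[i]=s[i']=s[i'+p]=s[i+p]$.
\qed
\end{proof}

\begin{lemma}\label{lemma:candidate}
A regular pattern can be preprocessed in $\Oh(n+m)$ time so that the following
holds. Given $a$ with $h\leq a<N$, we can use $\Oh(\log\tau)$ queries at
position $a$ and $\Oh(\log\tau)$ further time to select a candidate
$y\in[a-h,a]$. If $s$ occurs at any position of $[a-h,a]$, then it occurs
at~$y$.
\end{lemma}

\begin{proof}
Let $p$ be the smallest period of $s$ if this is at most $h$, and let $p=h+1$
otherwise. Put $D=\{h-p+1,\ldots,h\}$. The \emph{chain} of $d\in D$ consists
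of the nonnegative numbers among $d,d-p,d-2p,\ldots$. The chains partition
$\{0,\ldots,h\}$, and a chain can have more than one element only if $p$ is a
period of $s$. We need two observations.
\begin{enumerate}
\item[(a)] No suffix $s[d\twodots]$ with $d\in D$ is a prefix of another such
suffix. Otherwise, for some $d<d'$ in $D$, the number $d'-d<p$ would be a
period of $s[d\twodots]$ and hence of $s[h\twodots]$. By regularity it would
be a period of $s$, contrary to the choice of $p$.
\item[(b)] If $d<d'$ lie in the same chain, then $s[d'\twodots]$ is a prefix
of $s[d\twodots]$, and $s[0\twodots d)$ is a suffix of $s[0\twodots d')$. This
is because $d'-d$ is a period of $s$.
\end{enumerate}
During the preprocessing we compute $p$, tabulate its multiples up to $h$, and
read the lexicographic order of the suffixes starting in $D$ off the suffix
array.

Given $a$, we first look for $d\in D$ such that $s[d\twodots]$ occurs at $a$.
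If there is one, then by (a) every other suffix on the sorted list compares
with $t[a\twodots]\$$ exactly as it compares with $s[d\twodots]$, so binary
search finds $d$. If the search fails, we return the arbitrary candidate $a$.
Otherwise we find the smallest $d^*$ in the chain of $d$ such that
$s[d^*\twodots]$ occurs at $a$, and return $a-d^*$. By (b) this condition is
monotone along the chain, so a second binary search suffices. Each search
ranges over at most $h+1\leq\tau+1$ values.

Now suppose that $s$ occurs at $a-d_0$, where $0\leq d_0\leq h$. Then
$s[d_0\twodots]$ occurs at $a$. By (b), the first search finds the element of
$D$ whose chain contains $d_0$, and the second finds $d^*\leq d_0$ in that
chain. Again by (b), $s[0\twodots d^*)$ is a suffix of $s[0\twodots d_0)$,
which in turn is a suffix of $t[0\twodots a)$. Since $s[d^*\twodots]$ occurs
at $a$, the whole pattern occurs at $a-d^*$.
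\qed
\end{proof}

\section{Constructing a shallow grammar}\label{section:constructing}

One AVL tree for the whole text would cost $\Oh(\log N)$ per phrase. To pay
only $\Oh(\log\tau)$, we keep a separate tree for each block of $\tau$
letters.

\begin{lemma}\label{lemma:grammar}
Given an LZ parse, possibly self-referential, we can build in
$\Oh(n\log\tau)$ time a grammar with $\Oh(n\log\tau)$ nonterminals in which
$t=R_1R_2\cdots R_k$, where $k\leq n$ and every $R_i$ is a nonterminal of
height $\Oh(\log\tau)$.
\end{lemma}

\begin{proof}
Split $t$ into $k=\lceil N/\tau\rceil\leq n$ blocks of length $\tau$, the last
one possibly shorter. Cutting the copied parts at the block boundaries leaves
at most $3n$ nonempty \emph{pieces}. Each piece lies in one block, and is
either an explicit letter or a fragment $t[x\twodots x+\ell)$ with
$\ell\leq\tau$, copied from a known distance $\delta$.

We process the pieces from left to right, maintaining an AVL grammar. An
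array holds, for each block, its starting position and a nonterminal deriving
the part of it processed so far. For each piece we create a nonterminal and
append it to the nonterminal of the current block using
Lemma~\ref{lemma:avl}. An explicit letter needs a single new production.

A copied piece is a prefix of $uuu\cdots$, where
\[
  u=t[x-\delta\twodots x-\delta+\min(\delta,\ell)).
\]
The fragment $u$ lies in the processed prefix $t[0\twodots x)$. It meets at
most two blocks, and we find the first of them by dividing $x-\delta$ by
$\tau$. Hence at most two extractions and one concatenation give a nonterminal
$U$ deriving $u$. As long as $|U|<\ell$, we add a production
$U'\rightarrow UU$ and continue with $U'$ in place of $U$. Each of these
$\Oh(\log\tau)$ squarings takes constant time and preserves the AVL property.
Finally, we extract the prefix of length $\ell$.

Every piece needs $\Oh(1)$ applications of Lemma~\ref{lemma:avl}, all to
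nonterminals of length less than $2\tau$. It therefore costs $\Oh(\log\tau)$
time and new nonterminals. We let $R_1,\ldots,R_k$ be the final nonterminals
of the blocks.
\qed
\end{proof}

From now on we use only the size and height bounds of this lemma. They remain
true when the text is reversed, which amounts to reversing the sequence
$R_1,\ldots,R_k$ and the right side of every production.

\section{Processing the shallow grammar}\label{section:processing}

It remains to answer the queries. We cannot afford to descend from a root for
each of them, but we can afford to do so for each distinct position.

\begin{lemma}\label{lemma:queries}
Given the structures of Lemmas~\ref{lemma:lcp} and~\ref{lemma:grammar}, we can
answer online any sequence of $q$ queries whose positions never decrease and
take $r$ distinct values, in total time $\Oh(q+(n+r)\log\tau)$.
\end{lemma}

\begin{proof}
We traverse the derivation trees of $R_1,\ldots,R_k$ once, from left to right,
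resuming the traversal at each query. The state consists of a stack, a
frontier $e$, a shift $\sigma$, and labels $\pos(X)$ on some of the
nonterminals. The stack holds nonterminals and \emph{markers}. To
\emph{expand} a nonterminal $X\rightarrow YZ$ on top of the stack is to replace
it with $Y,Z,\overline{X}$, listed from the top, where $\overline{X}$ is a
marker. Initially $e=\sigma=0$, there are no labels, and the stack holds
$R_1,\ldots,R_k$ and, at the bottom, a new nonterminal deriving $\$$.

We maintain three invariants, in which $y$ is the position of the latest query.
\begin{enumerate}
\item[(1)] The nonterminals on the stack, read from the top, derive
$t[e\twodots]\$$. If a marker $\overline{X}$ is on top, then
$X=t[e-|X|\twodots e)$.
\item[(2)] We have $t[i]=s[i-\sigma]$ for all $i$ with $y\leq i<e$.
\item[(3)] If $X$ has a label, then $X$ occurs in $s$ at position $\pos(X)$.
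\end{enumerate}
Call $X$ \emph{known} if it has a label or $|X|=1$. By (3), a known nonterminal
can be compared with any suffix of $s$ in constant time. Queries are answered
by the procedure \proc{Query}.

\begin{algorithm}
\caption{\proc{Query}$(y,j)$}
\begin{algorithmic}[1]
\If{$y<e$ and $s[y-\sigma\twodots e-\sigma)$ is not a prefix of
    $s[j\twodots]$}\label{line:reuse}
  \State \Return the result of comparing these two strings
\EndIf
\State $\sigma\gets y-j$\label{line:shift}
\Loop
  \If{the top of the stack is a marker $\overline{X}$}
    \State pop it, and if $e-|X|\geq y$ set
           $\pos(X)\gets e-|X|-\sigma$\label{line:label}
  \Else
    \State let $X$ be the nonterminal on top
    \If{$e+|X|\leq y$}\label{line:skiptest}
      \State pop $X$ and set $e\gets e+|X|$\label{line:skip}
    \ElsIf{$e\geq y$ and $X$ is known}\label{line:known}
      \If{$X$ is not a prefix of $s[e-\sigma\twodots]$}
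        \State \Return the result of comparing these two
               strings\label{line:answer}
      \EndIf
      \State pop $X$ and set $e\gets e+|X|$\label{line:match}
    \Else
      \State expand $X$\label{line:expand}
    \EndIf
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\emph{Correctness.}
Invariant (1) holds because $e$ grows by $|X|$ exactly when a nonterminal $X$
is removed without being expanded. Invariant (2) survives the arrival of a new
query, as $y$ does not decrease. So if $y<e$, line~\ref{line:reuse} compares
$t[y\twodots e)$ with $s[j\twodots]$. If the former is not a prefix of the
latter, this settles the query. If it is a prefix, or if $y\geq e$, then (2)
also holds for the new shift set in line~\ref{line:shift}.

In the loop, line~\ref{line:label} preserves (3) because of (1) and (2).
After line~\ref{line:skip} we have $e\leq y$, so (2) is vacuous. Whenever
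$e\geq y$, invariant (2) says that $t[y\twodots e)=s[j\twodots e-\sigma)$, and
by (1) the text continues with $X$. Hence line~\ref{line:answer} returns the
correct answer and line~\ref{line:match} preserves (2). A single letter always
passes the test in line~\ref{line:skiptest} or the one in
line~\ref{line:known}, so the expansion in line~\ref{line:expand} is well
defined. The letter $\$$ is never skipped or matched, so the stack never
becomes empty.

\emph{Running time.}
An iteration of the loop takes constant time, and it either ends a query, pops
an entry, or performs an expansion. The total time is therefore
$\Oh(q+n+E)$, where $E$ is the number of expansions, or equivalently of
markers created.

Each marker belongs to a different node of the derivation trees. Let
$H=\Oh(\log\tau)$ bound the number of nodes on a root-to-leaf path. The markers
on the stack at any one time belong to a single such path, so there are at
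most $H$ of them. In particular, at most $H$ markers are never popped.
Consider any other marker $\overline{X}$. Let its node derive
$t[z\twodots z+|X|)$, and let $y$ be the position of the query that pops it.
There are two cases.
\begin{enumerate}
\item $z\geq y$. Then $X$ receives a label in line~\ref{line:label}. When the
node was expanded, we had $e=z$ and the position of the query was at most
$y\leq z$. So $X$ had no label then, or it would have passed the test in
line~\ref{line:known}. Labels are never removed, and two markers of the same
nonterminal are never on the stack together, because the grammar is acyclic.
Thus this case occurs at most once per nonterminal.
\item $z<y$. Either the marker was already on the stack just before the first
query at position $y$, or it was created by a query at position $y$. For a
fixed $y$ there are at most $H$ markers of the first kind. For a marker of the
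second kind the test in line~\ref{line:skiptest} failed, so $z<y<z+|X|$ and
its node is an ancestor of the leaf $t[y]$. There are at most $H$ such nodes.
Thus this case occurs at most $2H$ times per distinct position.
\end{enumerate}
Altogether $E\leq H+\Oh(n\log\tau)+2rH=\Oh((n+r)\log\tau)$.
\qed
\end{proof}

We can now put the two passes together.

\begin{theorem}\label{theorem:main}
Let a text $t$ of length $N$ be given by an LZ parse with $n$ phrases, with
self-references allowed, and let $s$ be a pattern of length $m$. There is a
deterministic algorithm that decides whether $s$ occurs in $t$, and reports an
occurrence if so, in $\Oh(n\log\frac{N}{n}+m)$ time and space.
\end{theorem}

\begin{proof}
Call the $n$ positions of the explicit letters \emph{special}. An occurrence
of $s$ that contains no special position lies inside one copied part, so
there is another occurrence further to the left. Hence if $s$ occurs in $t$,
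some occurrence contains a special position.

Apply Lemmas~\ref{lemma:lcp} and~\ref{lemma:grammar}. If $s$ is not regular,
reverse the pattern and the grammar, mirror the special positions, and apply
Lemma~\ref{lemma:lcp} again. Any occurrence found later is mirrored back. It is
still true that if $s$ occurs, some occurrence contains a special position. By
Lemma~\ref{lemma:reversal}, the pattern is now regular.

Call $y\in[0,N-m]$ \emph{relevant} if $b-m<y\leq b$ for some special position
$b$. We cover the relevant positions greedily with disjoint windows: while
some relevant position is uncovered, we take the smallest one, say $y$, and
add the window $[y,y+h]$. Its right end $a=y+h$ satisfies $h\leq a<N$.

There are at most $4n$ windows, because their left ends are at least $h+1$
apart. Indeed, if $h=\tau$, there are at most $\lceil N/\tau\rceil\leq n$ of
them. Otherwise $h+1>m/4$, so each of the $n$ intervals $(b-m,b]$ contains at
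most four left ends. These intervals are given in sorted order, so one scan
produces all the windows in $\Oh(n)$ time.

In the first pass we apply Lemma~\ref{lemma:candidate} to the windows from
left to right. This asks $\Oh(n\log\tau)$ queries at $\Oh(n)$ distinct
positions, in nondecreasing order, and yields one candidate in each window.
In the second pass we restart the procedure of Lemma~\ref{lemma:queries} and
ask the query $(y,0)$ for every candidate $y$. The windows are disjoint, so
these $\Oh(n)$ positions increase as well. We report an occurrence if one of
these queries finds it.

Every reported occurrence is genuine. Conversely, if $s$ occurs in $t$, then
it occurs at a relevant position. This position lies in some window, and by
Lemma~\ref{lemma:candidate} the candidate of that window is an occurrence.

By Lemma~\ref{lemma:queries}, each pass takes $\Oh(n\log\tau)$ time. Together
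with the preprocessing this gives
$\Oh(n\log\tau+m)=\Oh(n\log\frac{N}{n}+m)$ time. The grammar with its labels,
the stack, the windows and the structures for $s$ fit in the same amount of
space.
\qed
\end{proof}

\section{Conclusions}

The bound of~\cite{Gaw} can be reached without locating the nonterminals in
the pattern. The reason is that an LZ parse singles out $\Oh(n)$ places worth
examining, and the time bound leaves room for a binary search and a
root-to-leaf walk at each of them. Lemma~\ref{lemma:queries} makes these two
costs add rather than multiply. An arbitrary grammar of size $g$ may have
$\Theta(g)$ such places, so our argument does not recover the $\Oh(g+m)$ bound
of~\cite{GG}. It would be interesting to know whether lazy labelling can
simplify that result too.

\end{document}
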